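\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\hR}{\widehat{\R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for the stochastic Neumann problem]
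{The Neumann Problem for Stochastic Conservation Laws:\\
a Solvability Criterion and the Lipschitz Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic conservation law, zero-flux condition, strong trace, non-uniqueness}
\subjclass[2020]{60H15, 35R60, 35L65, 35L04}

\begin{abstract}
We determine the bounded, uniformly continuous fluxes for which the Neumann
(zero-flux) problem for a stochastic conservation law is well posed in $L^1$.
Entropy solutions are always unique. They exist for all data if and only if,
almost everywhere on the boundary, the normal flux has a non-positive lower
limit at $+\infty$ and a non-negative upper limit at $-\infty$. Neither an
invariant interval nor a non-degeneracy condition is assumed, and the noise may
be additive. The result holds on all bounded open sets whose boundary has finite
area and no cracks, in particular on Lipschitz domains. In dimension $d\ge3$
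Lipschitz regularity is optimal: for every weaker modulus of continuity we
construct a domain with that boundary regularity on which uniqueness fails.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

The subject of this paper is the zero-flux problem in a bounded open set
$\cO\subset\R^d$,
\begin{align}
&du+\nabla\cdot\A(u)\,dt=\sum_{j\ge1}g_j(x,u)\,d\beta_j,
   &&(t,x)\in(0,T)\times\cO,\label{eq}\\
&u(0,x)=u_0(x), &&x\in\cO,\label{ic}\\
&\A(u)\cdot\nu=0, &&(t,x)\in(0,T)\times\partial\cO.\label{bc}
\end{align}
The $\beta_j$ are independent Brownian motions on a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions.
Initial data are $\mathcal F_0$-measurable elements of $L^1(\Omega;L^1(\cO))$.

Of the domain we require that
\begin{equation}\label{hO}
\cH^{d-1}(\partial\cO)<\infty,\qquad
\cH^{d-1}\big(\{x\in\partial\cO:\ \cO\text{ has density $1$ at }x\}\big)=0.
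\end{equation}
Lipschitz domains and piecewise smooth domains with cusps are included; the
second condition excludes cracks. Under \eqref{hO} the set $\cO$ has finite
perimeter. We write $\partial^*\cO$ for its reduced boundary, $\nu$ for the outer
normal and $\sigma$ for the restriction of $\cH^{d-1}$ to $\partial^*\cO$. Then
$D1_\cO=-\nu\sigma$, the blow-ups of $\cO$ at a point of $\partial^*\cO$ converge
to a half-space, and $\cO$ has density $0$ at $\cH^{d-1}$-a.e.\ other boundary
point \cite[Theorems 3.59, 3.61 and Proposition 3.62]{AFP}.

Of the flux we require that
\begin{equation}\label{hA}
\A:\R\to\R^d\quad\text{is bounded and uniformly continuous,}
\end{equation}
and we denote its modulus of continuity by $\omega_\A$. The noise coefficient
$g=(g_j):\cO\times\R\to\ell^2$ is continuous and satisfies
\begin{equation}\label{hg}
\begin{aligned}
|g(x,\xi)|^2&\le C_0(1+|\xi|),\\
|g(x,\xi)-g(y,\xi')|^2&\le\omega_1(|x-y|)+|\xi-\xi'|\,\omega_2(|\xi-\xi'|)
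\qquad(|\xi-\xi'|\le1),
\end{aligned}
\end{equation}
with nondecreasing $\omega_1,\omega_2\ge0$ that tend to $0$ at $0$. Finally, we
suppose that there are sequences $\ve_n,\delta_n\downarrow0$ such that
\begin{equation}\label{hc}
\omega_\A(\delta_n)/\ve_n+\omega_1(\ve_n)/\delta_n\to0.
\end{equation}
This is no restriction when $g$ does not depend on $x$. It also holds when $\A$
is $\theta$-H\"older and $g$ is $\alpha$-H\"older in $x$ with $2\alpha\theta>1$,
in particular when both are Lipschitz.

Solvability turns out to be governed by the following condition:
\begin{equation}\label{Z}
\liminf_{\xi\to+\infty}\A(\xi)\cdot\nu(x)\ \le\ 0\ \le\
\limsup_{\xi\to-\infty}\A(\xi)\cdot\nu(x)\qquad\text{for $\sigma$-a.e.\ }x.
\end{equation}
It holds on every domain if $0$ lies in the convex hull of the cluster points of
$\A$ at $+\infty$ and also in that of the cluster points at $-\infty$. On a $C^1$
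domain it is equivalent to this property. Thus \eqref{Z} holds for compactly
supported fluxes, for $\A(\xi)=\xi(1+\xi^2)^{-1}e_1$, and for
$\A(\xi)=(\cos\xi,\sin\xi)$, which has no zero. It fails for
$\A(\xi)=(\arctan\xi)\,e_1$.

\subsection{Definitions and Main Theorems}

Let $\cE$ be the set of $\eta\in C^\infty(\R)$ such that $\eta''$ has compact
support. The entropy flux of $\eta\in\cE$ is the bounded function
\[
q_\eta(\lambda)=\eta'(\lambda)\A(\lambda)-\int_{-\infty}^\lambda\eta''(k)\A(k)\,dk,
\]
so that $q_\eta'=\eta'\A'$ in the sense of distributions. By a \emph{Young
measure} we mean a family $\mu=(\mu_{t,x})$ of random probability measures on
$\R$, jointly measurable with respect to the predictable $\sigma$-algebra and the
Borel sets of $\cO$, with
$\E\int_0^T\!\int_\cO\la\mu,|\lambda|\ra\,dx\,dt<\infty$. Here $\la\mu,\cdot\ra$
denotes integration in the variable $\lambda$. For Lipschitz $\varphi$ we put
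\begin{multline}\label{D}
\cD_\eta(\varphi)=\int_\cO\eta(u_0)\varphi(0)\,dx
+\int_0^T\!\!\int_\cO\big\la\mu,\ \eta\,\partial_t\varphi+q_\eta\cdot\nabla\varphi
+\tfrac12\eta''|g|^2\varphi\big\ra\,dx\,dt\\
+\sum_{j\ge1}\int_0^T\!\!\int_\cO\la\mu,\eta'g_j\ra\,\varphi\,dx\,d\beta_j .
\end{multline}

\begin{definition}[Generalized solution]\label{D:1}
A Young measure $\mu$ is a generalized solution of \eqref{eq}--\eqref{ic} if
$\cD_\eta(\varphi)\ge0$ a.s.\ for each convex $\eta\in\cE$ and each
$0\le\varphi\in C_c^\infty([0,T)\times\cO)$.
\end{definition}

\begin{definition}[Weak entropy solution]\label{D:2}
A predictable $u\in L^1(\Omega\times(0,T)\times\cO)$ is a weak entropy solution of
\eqref{eq}--\eqref{bc} if $\mu=\delta_u$ is a generalized solution and, for each
$\varphi\in C_c^\infty((0,T)\times\R^d)$, a.s.,
\begin{equation}\label{zf}
\int_0^T\!\!\int_\cO\big(u\,\partial_t\varphi+\A(u)\cdot\nabla\varphi\big)\,dx\,dt
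+\sum_{j\ge1}\int_0^T\!\!\int_\cO g_j(x,u)\varphi\,dx\,d\beta_j=0.
\end{equation}
\end{definition}

For bounded $u$ and smooth coefficients this is the notion of Frid, Li,
Marroquin, Nariyoshi and Zeng, which is equivalent to their notion of kinetic
solution \cite[Proposition 1.1]{FLMNZ}.

\begin{theorem}\label{T:main}
Assume \eqref{hO}--\eqref{hc}.
\begin{enumerate}
\item[(i)] Any two weak entropy solutions $u,v$ of \eqref{eq}--\eqref{bc} satisfy
\begin{equation}\label{comp}
\E\int_\cO(u(t)-v(t))^+dx\le\E\int_\cO(u_0-v_0)^+dx\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
In particular, each datum has at most one solution.
\item[(ii)] If \eqref{Z} holds, each datum has a weak entropy solution. It is the
limit in $L^1(\Omega\times(0,T)\times\cO)$ of the parabolic approximations
\eqref{par}.
\item[(iii)] If \eqref{Z} fails, there is a constant datum that has no weak
entropy solution, however small $T$ is.
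\end{enumerate}
\end{theorem}

The main theorem of \cite{FLMNZ} is a special case. Suppose that
$\A(a)=\A(b)=0$, $g(\cdot,a)=g(\cdot,b)=0$ and $a\le u_0\le b$, and redefine $\A$
to be $0$ outside $[a,b]$. Then \eqref{Z} holds. The constants $a$ and $b$ are
solutions, so the solution given by (ii) stays in $[a,b]$ and solves the original
problem. Uniqueness among all bounded solutions follows from (i), after making
$\A$ constant on each side of a large interval.

Some hypothesis on the domain is needed for uniqueness. If
$\cO=(-1,0)\cup(0,1)$, $g=0$, $T=1$ and $\A(\xi)=|\xi|$ on $[-1,1]$, then both $0$
and $\operatorname{sgn}(x)1_{|x|<t}$ are solutions with datum $0$. One might hope
that such cracks are the only obstruction. Our second theorem shows that they are
not.

\begin{theorem}\label{T:rough}
Let $d\ge3$, $T>0$ and $g=0$. Let $\varpi:[0,\infty)\to[0,\infty)$ be continuous,
concave and increasing, with $\varpi(0)=0$ and $\varpi(r)/r\to\infty$ as $r\to0$.
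There are a compactly supported, piecewise affine flux $\A$ and a bounded domain
$\cO\subset\R^d$, locally the epigraph of a function with modulus of continuity
$C\varpi$, for which \eqref{eq}--\eqref{bc} with $u_0=0$ has infinitely many
bounded weak entropy solutions. The domain satisfies the second condition in
\eqref{hO}, and $\cH^{d-1}$ is $\sigma$-finite on $\partial\cO$.
\end{theorem}

In particular, uniqueness can fail on a domain that is $C^{0,\alpha}$ for every
$\alpha<1$. The boundedness of $\A$ cannot be dropped from
Theorem~\ref{T:main}(ii) either; see Example~\ref{Ex}. We do not know whether
Theorem~\ref{T:rough} holds for $d=2$, and we make no claim that \eqref{hg} and
\eqref{hc} are optimal.

\subsection{Earlier works and plan of the paper}

Without noise, B\"urger, Frid and Karlsen \cite{BFK} proved well-posedness for
non-degenerate fluxes vanishing at the ends of an interval that contains the
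data. Their uniqueness proof rests on the strong traces of Vasseur \cite{Va}.
Trace theorems for degenerate fluxes are due to Panov \cite{Pa} and to Kwon and
Vasseur \cite{KV}. It is known that, without an invariant interval, \eqref{bc}
may be lost in a boundary layer; see the computations in \cite{AG2}. Andreianov
and Sbihi \cite{AS} treat general dissipative boundary conditions by replacing
them with effective ones, whereas we ask when \eqref{bc} itself can be satisfied.
Infinite boundary values for bounded fluxes appear, in one dimension, in
\cite{BSTT}.

The closest work is \cite{FLMNZ}, which builds on the kinetic theory of Debussche
and Vovelle \cite{DV}. It proves the existence of strong traces, and the
well-posedness of \eqref{eq}--\eqref{bc} on smooth domains. The flux there is of
class $C^3$, satisfies a quantitative non-degeneracy condition and vanishes at two
points $a<b$. The data take values in $[a,b]$, and the noise coefficient is
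Lipschitz and supported in $(a,b)$. A mixed problem for parabolic-hyperbolic
equations is studied in \cite{FLMNZ2}. Recently Erceg, Karlsen, Konatar and
Mitrovi\'c \cite{EKKM} obtained strong \emph{initial} traces for bounded
solutions with an arbitrary $C^1$ flux. We have found neither the criterion
\eqref{Z} nor Theorem~\ref{T:rough} in the literature.

Several of our tools are borrowed. Boundary Young measures go back to Szepessy
\cite{Sz}, and interior approximations related to Lemma~\ref{L:cut} are in
\cite{Sch}. The trace theorem uses Vasseur's blow-up and Panov's reduction of the
dimension. The fact that the martingale term disappears under blow-up is also
used in \cite{FLMNZ,EKKM}. Lemma~\ref{L:rig} is a weighted half-space version of
Panov's localization argument \cite{Pa,Pa2}. The interior doubling of variables
and the reduction of Young measures follow \cite{DV}, and the boundary term in
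Lemma~\ref{L:ent} is the one found by Andreianov and Karimou Gazibo \cite{AG}.
The counterexample unmixes two states through infinitely many scales, as does
Depauw's example for linear transport \cite{De}. In our case the unmixing is
performed by the boundary, through traffic queues of the kind described in
\cite{Ne}.

Section~\ref{S:2} is devoted to boundary traces and Section~\ref{S:3} to
uniqueness. Existence is proved in Sections~\ref{S:4} and~\ref{S:5}; condition
\eqref{Z} enters only in Proposition~\ref{P:ui}. Section~\ref{S:6} shows that
\eqref{Z} is necessary, and Section~\ref{S:7} contains the proof of
Theorem~\ref{T:rough}. Until Example~\ref{Ex} we assume
\eqref{hO}--\eqref{hc}.

\section{Strong Trace Property of the Normal Flux}\label{S:2}

Fix a smooth radial probability density $\varrho$ supported in
$B(0,1/2)\subset\R^d$. Put $\rho=\varrho*\varrho$, and let $\varrho_\ve,\rho_\ve$
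be the corresponding mollifiers. We give
$\Sigma=\Omega\times(0,T)\times\partial^*\cO$ the measure
$\mathbb P\otimes dt\otimes\sigma$.

\begin{theorem}\label{T:trace}
Let $\delta_u$ be a generalized solution. There is
$\mathfrak a\in L^\infty(\Sigma)$ such that
\[
\lim_{\ve\to0}\E\int_0^T\!\!\int\!\!\int_\cO\rho_\ve(x-y)\,
\big|\A(u(t,y))\cdot\nu(x)-\mathfrak a(t,x)\big|\,dy\,d\sigma(x)\,dt=0.
\]
If $u$ satisfies \eqref{zf}, then $\mathfrak a=0$.
\end{theorem}

The proof has four parts. The first two apply to any generalized solution $\mu$
and will be used again later.

\medskip
\centerline{\em \#1. The kinetic measure and a family of cut-offs.}
\medskip

Let $F(\lambda,\lambda')=1_{\lambda>\lambda'}(\A(\lambda)-\A(\lambda'))$. This
function has modulus $\omega_\A$ in each variable, and
\begin{equation}\label{qF}
q_\eta(\lambda)=\begin{cases}
\int\eta''(k)F(\lambda,k)\,dk&\text{if $\eta'=0$ near $-\infty$},\\[2pt]
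\int\eta''(k)F(k,\lambda)\,dk+\text{const}&\text{if $\eta'=0$ near $+\infty$}.
\end{cases}
\end{equation}

\begin{lemma}\label{L:m}
There is a random Radon measure $m\ge0$ on $[0,T)\times\cO\times\R$ such that, for
$\eta\in\cE$ and Lipschitz $\varphi$ with compact support in $[0,T)\times\cO$,
\begin{equation}\label{kin}
\cD_\eta(\varphi)=\int\varphi(t,x)\eta''(k)\,dm(t,x,k)\qquad\text{a.s.}
\end{equation}
For every compact set $Q\subset[0,T)\times\cO$,
\begin{equation}\label{mdec}
R^{-1}\,\E\,m\big(Q\times\{R/2\le|k|\le3R\}\big)\to0\qquad\text{as }R\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R)$ take $\eta(\lambda)=\int\psi(k)(\lambda-k)^+dk$. By the
stochastic Fubini theorem, the last term of \eqref{D} is the integral of
$-\partial_t\varphi\,\psi$ against the function
$\sum_j\int_0^t\la\mu_{s,x},1_{\lambda>k}\,g_j\ra\,d\beta_j(s)$, which a.s.\
belongs to $L^2_\loc$ in $(t,x,k)$. So, for a.e.\ sample,
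$\varphi\otimes\psi\mapsto\cD_\eta(\varphi)$ is the restriction of a distribution
$m$ on $(-\infty,T)\times\cO\times\R$ supported in $\{t\ge0\}$. Almost surely $m$ is
nonnegative on a countable dense family of products of nonnegative test
functions, hence on all such products. Convolving with product mollifiers, we see
that $m$ is a nonnegative measure. For affine $\eta$ both $\pm\eta$ are convex, so
$\cD_\eta(\varphi)=0$. This gives \eqref{kin}, first for smooth $\varphi$ and then
by approximation.

For \eqref{mdec} use $\eta$ vanishing on $[-R/4,R/4]$, with
$0\le\eta''\le R^{-1}1_{|k|\le4R}$ and $\eta''=R^{-1}$ on $\{R/2\le|k|\le3R\}$.
After subtracting a constant from $q_\eta$, the integrands in
$\E\cD_\eta(\varphi)$ are bounded by $C(1+|\lambda|)1_{|\lambda|\ge R/4}$, and
dominated convergence applies.
\end{proof}

\begin{lemma}\label{L:cut}
There are Lipschitz functions $0\le\zeta_\ve\le1$ with compact support in $\cO$,
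equal to $1$ on any given compact subset of $\cO$ for small $\ve$, such that
\[
\big\|\nabla\zeta_\ve+2\rho_\ve*(\nu\sigma)\big\|_{L^1(\cO)}\to0\qquad\text{as }\ve\to0.
\]
In particular, $\|\nabla\zeta_\ve\|_{L^1}$ stays bounded.
\end{lemma}

\begin{proof}
Let $v_\ve=2\rho_\ve*1_\cO-1$, so that $\nabla v_\ve=-2\rho_\ve*(\nu\sigma)$. By
\eqref{hO}, $v_\ve^+\to0$ at $\cH^{d-1}$-a.e.\ point of $\partial\cO$. Choose
$s_\ve\downarrow0$ so slowly that
$\cH^{d-1}(\partial\cO\cap\{v_\ve\ge s_\ve\})\to0$.

Cover each of the two sets $\Xi=\partial\cO\cap\{v_\ve\ge s_\ve\}$ and
$\Xi=\partial\cO\cap\{v_\ve<s_\ve\}$ by open balls $B(x_i,r_i)$ centred on it, with
$\sum r_i^{d-1}\le C(\cH^{d-1}(\Xi)+\ve)$, and extract a finite cover of
$\partial\cO$. We take the radii less than $\ve$, and so small that
$v_\ve\le2s_\ve$ on the doubled balls of the second family and that the integral
of $|\nabla v_\ve|$ over the union of all doubled balls is at most $\ve$. Set
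\[
\chi=\min\Big\{1,\ \min_i r_i^{-1}\dist(\cdot,B(x_i,r_i))\Big\},\qquad
\zeta_\ve=1_\cO\,\chi\,v_\ve^+ .
\]
Then $\int v_\ve^+|\nabla\chi|\to0$ and $\int(1-\chi)|\nabla v_\ve|\to0$. It
remains to estimate
\[
\int_{\cO\cap\{v_\ve\le0\}}|\nabla v_\ve|\,dy\le
2\int\rho_\ve*1_{\cO\cap\{v_\ve\le0\}}\,d\sigma .
\]
For $x\in\partial^*\cO$ the sets $(\cO-x)/\ve$ converge to an open half-space $H$,
and $v_\ve(x+\ve\,\cdot)$ converges to $2\rho*1_H-1$, which is positive on $H$.
So the last integrand tends to $0$ pointwise and boundedly.
\end{proof}

\medskip
\centerline{\em \#2. Weak traces.}
\medskip

Let $\hR$ be the closure of the graph of $\A$ in $[-\infty,\infty]\times\R^d$. This
is a compact metric space containing a dense copy of $\R$, and $\A$ and all
$q_\eta$ extend continuously to it. We still call its points $\lambda$. Relations
such as $\lambda>\lambda'$ or $\lambda=+\infty$ refer to the first coordinate, and
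$F$ is defined on $\hR\times\hR$ by the same formula as before.

For $x\in\partial^*\cO$ put
$\tau^\ve_{t,x}=2\int_\cO\rho_\ve(x-y)\mu_{t,y}\,dy$. The mass of this measure is
at most $2$ and tends to $1$. By weak-$\star$ compactness, every sequence
$\ve\to0$ has a subsequence along which
\begin{equation}\label{tr}
\int_\Sigma\la\tau^\ve,\Psi\ra\to\int_\Sigma\la\tau,\Psi\ra
\qquad\text{for all }\Psi\in L^1(\Sigma;C(\hR)),
\end{equation}
where $\tau$ is a measurable family of probability measures on $\hR$. We call any
such $\tau$ a \emph{trace} of $\mu$. Let $\Psi(t,y,\cdot)$ be a bounded random
function with values in $C(\hR;\R^d)$ that is uniformly Lipschitz in $y$. Along the
same subsequence, Lemma~\ref{L:cut} gives
\begin{equation}\label{tr2}
\E\int_0^T\!\!\int_\cO\la\mu,\Psi\ra\cdot\nabla\zeta_\ve\,dy\,dt\to
-\int_\Sigma\la\tau,\Psi\ra\cdot\nu .
\end{equation}

\begin{lemma}[Green formula]\label{L:green}
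Let $\tau$ be a trace of $\mu$. For $\eta\in\cE$ and Lipschitz $\varphi$ with compact
support in $[0,T)\times\R^d$ we have $\E\int|\varphi\eta''|\,dm<\infty$ and, a.s.,
\begin{equation}\label{green}
\cD_\eta(\varphi)=\int\varphi\,\eta''\,dm
+\int_0^T\!\!\int\varphi\,\la\tau,q_\eta\ra\cdot\nu\,d\sigma\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may suppose that $\eta$ is convex and $\varphi\ge0$. By
\eqref{kin},
\[
\int\varphi\zeta_\ve\eta''\,dm=\cD_\eta(\varphi)
+\int_0^T\!\!\int_\cO\varphi\la\mu,q_\eta\ra\cdot\nabla\zeta_\ve\,dx\,dt+o(1)
\quad\text{in }L^1(\Omega).
\]
Fatou's lemma gives the integrability. Now multiply by a bounded random variable,
take expectations and use \eqref{tr2}.
\end{proof}

\begin{lemma}[Infinite boundary values]\label{L:inf}
At a.e.\ point of $\Sigma$, the function $\A\cdot\nu$ equals
$\liminf_{\xi\to+\infty}\A(\xi)\cdot\nu$ $\tau$-a.e.\ on $\{\lambda=+\infty\}$, and it
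equals $\limsup_{\xi\to-\infty}\A(\xi)\cdot\nu$ $\tau$-a.e.\ on $\{\lambda=-\infty\}$.
\end{lemma}

\begin{proof}
Let $k_i\to+\infty$ with $\A(k_i)\to\A^*$, and let $0<\delta<1$. Choose
$\eta_i\in\cE$ such that
\begin{equation}\label{etai}
\begin{gathered}
\eta_i=0\text{ near }-\infty,\qquad 0\le\eta_i''\le C/\delta,\\
\textstyle\int\eta_i''=1,\qquad
\operatorname{supp}\eta_i''\subset[k_i-\delta,k_i+\delta].
\end{gathered}
\end{equation}
By \eqref{hg} and dominated convergence, $\cD_{\eta_i}(\varphi)\to0$ in
$L^1(\Omega)$. The functions $q_{\eta_i}$ are uniformly bounded and tend to $0$ on
$\{\lambda<+\infty\}$. On $\{\lambda=+\infty\}$ they differ from $\A-\A^*$ by at most
$\omega_\A(\delta)+o(1)$. Since $m\ge0$, letting $i\to\infty$ and then $\delta\to0$
in \eqref{green} yields
\[
\int_{\lambda=+\infty}(\A-\A^*)\cdot\nu\,d\tau\le0\qquad\text{a.e.\ on }\Sigma .
\]
Using a countable dense set of cluster points $\A^*$, we may replace
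$\A^*\cdot\nu$ by $\liminf_{+\infty}\A\cdot\nu$. The integrand is then nonnegative,
so it vanishes. The second assertion is the first one for the equation satisfied
by $-u$, whose flux is $-\A(-\xi)$.
\end{proof}

\medskip
\centerline{\em \#3. A rigidity lemma.}
\medskip

Let $\B(\lambda)=(\lambda,\A(\lambda))\in\R^{1+d}$. For a nontrivial compact interval
$I$, let $V_I$ be the linear span of $\B(I)-\B(I)$. For $\alpha\le\beta$ in $I$ put
\[
Q_{\alpha\beta}(\lambda)=\B(\min\{\lambda,\beta\})-\B(\min\{\lambda,\alpha\})\in V_I .
\]
This function is constant on each side of $[\alpha,\beta]$, so it extends to $\hR$.

\begin{lemma}\label{L:rig}
Let $V=V_I$, let $N\in V$ be a unit vector and $H=\{h\in V:h\cdot N<0\}$. Let $\tau$
be a probability measure on $\hR$ with $0<\tau(\lambda>p)<1$ for all $p\in I$.
Suppose that $w_i:V\to\R$ are measurable and that, for all $\alpha\le\beta$ in $I$,
\begin{equation}\label{Hm1}
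\dv G_i^{\alpha\beta}\to0\ \text{ in }H^{-1}_\loc(V),\qquad
G_i^{\alpha\beta}=1_H\big(Q_{\alpha\beta}(w_i)-\la\tau,Q_{\alpha\beta}\ra\big).
\end{equation}
Then all but countably many $p\in I$ lie in the interior of an interval
$I'\subset I$ with $V_{I'}\ne V$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Take $\theta\in C_c^\infty(V)$ equal to $1$ near $0$, and put
$\theta_l(h)=c_le^{h\cdot N}\theta(h/l)$, normalized by $\|\theta_l\|_{L^2(H)}=1$.
Then $\|(\nabla-N)\theta_l\|_{L^2(H)}\le C/l$, and
\[
(\nabla-N)\cdot(\theta_lG)=\theta_l\dv G+G\cdot(\nabla-N)\theta_l .
\]
Let $\cR$ be the vector Fourier multiplier with symbol
$(\mathrm i\kappa-N)/\sqrt{1+|\kappa|^2}$. This symbol has length one. After
replacing $(w_i)$ by a sufficiently sparse subsequence $(w_l)$, we have
\begin{equation}\label{R0}
\cR\cdot(\theta_lG_l^{\alpha\beta})\to0\quad\text{in }L^2(V)
\end{equation}
for rational $\alpha,\beta$, and then for all $\alpha\le\beta$ in $I$ by uniform
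approximation. We may also suppose that the images of the probability measures
$1_H\theta_l^2\,dh$ under $w_l$ converge to a measure $\bar\tau$ on
$[-\infty,\infty]$.

\emph{Step 2.} Let $p$ be an interior point of $I$ that is an atom of neither $\tau$
nor $\bar\tau$. Put $f=\tau(\lambda>p)$ and $\chi_l=1_H\theta_l(1_{w_l>p}-f)$. Then
$\min\{f,1-f\}\le\|\chi_l\|_2\le1$. Along a subsequence the limit
\[
\Lambda(v)=\lim_l\|v\cdot\cR\chi_l\|_2^2,\qquad v\in V,
\]
exists. It is a nonnegative quadratic form with trace $\lim\|\chi_l\|_2^2>0$. Let
$P\neq0$ be the orthogonal projection onto the orthogonal complement of
$\ker\Lambda$ in $V$. There is $c>0$ such that $\Lambda(v)\ge c^2|Pv|^2$.

For small $\delta>0$, choose $\alpha\le\beta$ in $I'=[p-\delta,p+\delta]$ so that
$v=\B(\beta)-\B(\alpha)$ satisfies $|Pv|=\operatorname{diam}P\B(I')$. The function
$Q_{\alpha\beta}(\lambda)-v1_{\lambda>p}$ vanishes outside $I'$, and its image under
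$P$ is bounded by $|Pv|$. Therefore $\theta_lG_l^{\alpha\beta}=v\chi_l+Y_l$, where
$Y_l$ is bounded in $L^2$ and
\[
\limsup_l\|PY_l\|_2\le s(\delta)|Pv|,\qquad
s(\delta)=\bar\tau(I')^{1/2}+\tau(I')\xrightarrow[\delta\to0]{}0 .
\]
Take the scalar product of \eqref{R0} with $v\cdot\cR\chi_l$. A component of $Y_l$
along a unit vector $v'\in\ker\Lambda$ contributes nothing in the limit, since by
Plancherel's theorem
\[
\big|\big((v'\cdot\cR)(v'\cdot Y_l),\,v\cdot\cR\chi_l\big)_{L^2}\big|
\le|v|\,\|Y_l\|_2\,\|v'\cdot\cR\chi_l\|_2\to0 .
\]
We obtain $\Lambda(v)\le s(\delta)|Pv|\Lambda(v)^{1/2}$, and hence
$c|Pv|\le s(\delta)|Pv|$. For small $\delta$ this forces $Pv=0$. Thus $P\B$ is
constant on $I'$, and $V_{I'}\ne V$.
\end{proof}

\medskip
\centerline{\em \#4. Slicing and blow-up.}
\medskip

\begin{proof}[Proof of Theorem~\ref{T:trace}]
Let $\tau$ be a trace of $\delta_u$. By \eqref{green} with $\eta(\lambda)=\lambda$,
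the function $\mathfrak a=\la\tau,\A\ra\cdot\nu$ does not depend on the choice of
$\tau$, and it vanishes if \eqref{zf} holds. In view of \eqref{tr} with
$\Psi=|\A\cdot\nu-\mathfrak a|$, we must show that $\A\cdot\nu$ is $\tau$-a.e.\
constant at a.e.\ point of $\Sigma$.

Consider the open interval
$J=\{p\in\R:\tau(\lambda<p)>0,\ \tau(\lambda>p)>0\}$. If $J$ is empty, then $\tau$ is
a Dirac mass or is carried by one of the sets $\{\lambda=\pm\infty\}$, and
Lemma~\ref{L:inf} applies. Otherwise $\tau$ is carried by the closure of $J$ in
$\hR$. So it suffices to prove that $\A\cdot\nu$ is constant on $J$. Suppose that
this fails on a set of positive measure.

\emph{Step 1: Choice of an interval.} At each point of that set, consider the
compact intervals $I\subset J$ with rational endpoints on which $\A\cdot\nu$ is not
constant, and select one with $\dim V_I$ minimal. There are countably many such
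intervals. Hence we can fix $I$, $V=V_I$, and a set $\Sigma_0\subset\Sigma$ of
positive measure on which $I\subset J$, $\A\cdot\nu$ is not constant on $I$, and
\begin{equation}\label{min}
\A\cdot\nu\text{ is constant on every interval }I'\subset I\text{ with }V_{I'}\ne V .
\end{equation}
Let $\Pi$ be the orthogonal projection of $\R^{1+d}$ onto $V$. On $\Sigma_0$ we have
$\Pi(0,\nu)\ne0$.

If $\eta=0$ near $-\infty$ and $\eta'$ is supported in $I$, then
\[
Q_\eta(\lambda):=(\eta(\lambda),q_\eta(\lambda))=-\int\eta''(k)\B(\min\{\lambda,k\})\,dk
\]
takes values in $V$, because $\int\eta''=0$. Letting $\eta''$ approach
$\delta_\alpha-\delta_\beta$, we find a countable family of such $\eta$ whose
$Q_\eta$ approximate every $Q_{\alpha\beta}$ uniformly. From now on $\eta$ belongs to
this family.

\emph{Step 2: The martingale term.} The space $V$ contains a vector $e=(1,c)$ with
$c\in\R^d$. Fix a predictable representative of $u$, and extend both $u$ and the
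bounded $\ell^2$-valued function $b=\eta'(u)g(x,u)$ by zero outside
$(0,T)\times\cO$. Define a jointly measurable $M_\eta$ by
\[
M_\eta(t,x+ct)=\sum_j\int_0^tb_j(s,x+cs)\,d\beta_j(s).
\]
For $\varphi\in C_c^\infty((0,T)\times\R^d)$, the stochastic Fubini theorem and an
integration by parts in time show that the last term of \eqref{D} equals
$-\iint M_\eta\,e\cdot\nabla_{t,x}\varphi$. Put $E=\R\times\cO$. Then \eqref{green}
says that, a.s., in the sense of distributions on $(0,T)\times\R^d$,
\begin{equation}\label{dvg}
\dv_{t,x}\big(1_EQ_\eta(u)-M_\eta e\big)=\vartheta_\eta+\la\tau,Q_\eta\ra\cdot\Pi D1_E ,
\end{equation}
where $\vartheta_\eta$ is a Radon measure concentrated on $E$. It collects the It\^o
correction and the term containing $m$.

For $z=(t,x)$, $h=(h_0,h')\in V$ and $r_i=2^{-i}$, set
\[
M_\eta^i(z,h)=M_\eta(z+r_ih)-M_\eta(z+r_i(h-h_0e)).
\]
The two points lie on one line of direction $e$, so the It\^o isometry gives
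$\E|M_\eta^i(z,h)|^2\le Cr_i|h_0|$. Summing over $i$ and integrating, we find that
\begin{equation}\label{M0}
M_\eta^i(z,\cdot)\to0\quad\text{in }L^2_\loc(V)\qquad\text{at a.e.\ point of }\Sigma .
\end{equation}
Note that the subtracted term, as a function of $h$, is constant in the
direction $e$.

\emph{Step 3: Slicing.} Fix a sample for which \eqref{dvg} holds, \eqref{M0} holds
for a.e.\ $z$, and the section of $\Sigma_0$ has positive measure. This section then
has positive $|\Pi D1_E|$ measure.

Suppose that a $V$-valued field in $L^1_\loc$ has a Radon measure $\vartheta$ as its
divergence. Then, for a.e.\ $y\in V^\perp$, its restriction to $V+y$ has a measure
$\vartheta^y$ as its divergence, and $\vartheta=\int\vartheta^ydy$,
$|\vartheta|=\int|\vartheta^y|\,dy$. This follows by disintegrating $\vartheta$
\cite[Theorem 2.28]{AFP} and testing with products. We apply it to the fields $1_Ev$,
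$v\in V$, and to \eqref{dvg}. For a.e.\ $y$ the set $E_y=E\cap(V+y)$ has locally
finite perimeter in $V+y$, and $|\Pi D1_E|=\int|D1_{E_y}|\,dy$. Moreover,
\eqref{dvg} holds in $V+y$ with right-hand side
\[
\vartheta_\eta^y+\la\tau,Q_\eta\ra\cdot D1_{E_y}.
\]
The measure $\vartheta_\eta^y$ is concentrated on the relatively open set $E_y$, so
it is singular with respect to $|D1_{E_y}|$.

Let $n=\dim V$. By the theorems of Besicovitch and De Giorgi
\cite[Theorems 2.22 and 3.59]{AFP}, we can choose $y$ and a point $z\in V+y$ of the
section of $\Sigma_0$ with the following properties. The convergence \eqref{M0}
holds at $z$. The sets $E^i=(E_y-z)/r_i$ converge in $L^1_\loc(V)$ to a half-space
$H$. For every $\eta$,
\[
|\vartheta_\eta^y|(B(z,r))+\int_{B(z,r)}|\la\tau-\tau_z,Q_\eta\ra|\,d|D1_{E_y}|
=o(r^{n-1}).
\]

\emph{Step 4: Blow-up.} Put $w_i(h)=u(z+r_ih)$. By Step~3, the distribution
\[
\dv\big[1_{E^i}\big(Q_\eta(w_i)-\la\tau_z,Q_\eta\ra\big)\big]
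\]
is the sum of $e\cdot\nabla M^i_\eta(z,\cdot)$ and a measure that tends to $0$
locally in total variation. So it tends to $0$ in $W^{-1,s}_\loc(V)$ for $s>1$ close
to $1$. It is also bounded in $W^{-1,4}_\loc(V)$, and by interpolation it tends to $0$
in $H^{-1}_\loc(V)$. We may now replace $E^i$ by $H$ and, by uniform approximation,
$Q_\eta$ by $Q_{\alpha\beta}$. This gives \eqref{Hm1}.

By Lemma~\ref{L:rig} and \eqref{min}, the continuous function $\A\cdot\nu$ is locally
constant at all but countably many points of $I$. Its range on $I$ is therefore
countable, so it is constant on $I$. This contradicts the choice of $I$.
\end{proof}

\section{Doubling of Variables, Comparison Principle and Uniqueness}\label{S:3}

In this section $\mu$ and $\mu'$ are generalized solutions with data $u_0,u_0'$ and
kinetic measures $m,m'$. We abbreviate $\mu_{t,x}\otimes\mu'_{t,y}$ to
$\mu_t\otimes\mu'_t$, and call its variables $(\lambda,\lambda')$.

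\begin{proposition}[Doubling of variables]\label{P:dbl}
Let $\zeta$ be one of the cut-offs of Lemma~\ref{L:cut}, let $0<\ve,\delta<1$, and put
$\alpha(x,y)=\rho_\ve(x-y)\zeta(x)\zeta(y)$. For a.e.\ $t$,
\begin{multline}\label{dbl}
\E\iint\alpha\,\la\mu_t\otimes\mu'_t,(\lambda-\lambda')^+\ra\,dx\,dy
\le\E\iint\alpha\,(u_0(x)-u_0'(y))^+dx\,dy\\
+\E\int_0^t\!\!\iint\la\mu_s\otimes\mu'_s,F\ra\cdot(\nabla_x+\nabla_y)\alpha\,dx\,dy\,ds\\
+C\Big(\delta+\frac{\omega_\A(\delta)}\ve+\frac{\omega_1(\ve)}\delta+\omega_2(\delta)\Big),
\end{multline}
where $C$ does not depend on $\zeta,\ve,\delta$.
\end{proposition}

\begin{proof}
Let $S$ be smooth, equal to $0$ on $(-\infty,-\delta/2]$ and to $1$ on
$[\delta/2,\infty)$, with $0\le S'\le C/\delta$. Define $\Theta$ by
$\Theta(\lambda-\lambda')=\int S(\lambda-\xi)S(\xi-\lambda')\,d\xi$. Then
$\Theta''=S'*S'$ is a probability density supported in $[-\delta,\delta]$ and bounded
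by $C/\delta$, and $|\Theta(r)-r^+|\le\delta$.

For Lipschitz $\phi,\psi\ge0$ with compact support in $\cO$, let
\[
X_\xi(t)=\int\phi\,\la\mu_{t,x},S(\lambda-\xi)\ra\,dx,\qquad
Y_\xi(t)=\int\psi\,\la\mu'_{t,y},S(\xi-\lambda')\ra\,dy .
\]
By \eqref{kin} with $\eta=S(\cdot-\xi)$, we have, for a.e.\ $t$,
\begin{multline*}
X_\xi(t)=\int\phi\,\eta(u_0)\,dx
+\int_0^t\!\!\int\la\mu,q_\eta\cdot\nabla\phi+\tfrac12\eta''|g|^2\phi\ra\,dx\,ds\\
+\sum_j\int_0^t\!\!\int\la\mu,\eta'g_j\ra\phi\,dx\,d\beta_j-\int_{s\le t}\phi\,\eta''\,dm,
\end{multline*}
and likewise for $Y_\xi$. By Kolmogorov's criterion the martingale terms have
versions continuous in $(t,\xi)$. The right-hand sides therefore define c\`adl\`ag
semimartingales, which we use from now on; their values at $0-$ are given by the
initial data. Their values at $t$ and $t-$ are limits of values at good times.
Hence, a.s.\ and at all times, they are bounded, $X_\xi$ is nonincreasing in $\xi$,
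and $Y_\xi$ is nondecreasing in $\xi$.

Apply It\^o's product formula to $X_\xi Y_\xi$ and take expectations. The terms
containing the kinetic measures, including the products of simultaneous jumps, are
\[
-\E\int_{s\le t}Y_\xi(s-)\,\phi\,S''(k-\xi)\,dm
-\E\int_{s\le t}X_\xi(s)\,\psi\,S''(\xi-k)\,dm'.
\]
Multiply by $\theta(\xi/R)$, where $\theta\ge0$ is smooth, equals $1$ on $[-1,1]$ and
is supported in $[-2,2]$, and integrate in $\xi$. By monotonicity,
\[
\int\theta(\xi/R)Y_\xi S''(k-\xi)\,d\xi
=\int S'(k-\xi)\,d_\xi\big(\theta(\xi/R)Y_\xi\big)\ge-\frac CR1_{R/2\le|k|\le3R},
\]
and the same bound holds for the term with $X_\xi$. By \eqref{mdec}, the contribution
of the kinetic measures has a non-positive upper limit as $R\to\infty$.

The other integrands have $\xi$-integrals bounded absolutely by
$C_\delta(1+|\lambda|+|\lambda'|)$, so we may let $R\to\infty$ in them. Using
\eqref{qF}, and writing $\alpha=\phi(x)\psi(y)$ for the moment, we get
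\begin{multline*}
\E\iint\alpha\la\mu_t\otimes\mu_t',\Theta(\lambda-\lambda')\ra
\le\E\iint\alpha\,\Theta(u_0(x)-u_0'(y))\\
+\E\int_0^t\!\!\iint\Big\la\mu_s\otimes\mu'_s,\ F_1\cdot\nabla_x\alpha+F_2\cdot\nabla_y\alpha
+\frac\alpha2\,\Theta''(\lambda-\lambda')|g(x,\lambda)-g(y,\lambda')|^2\Big\ra,
\end{multline*}
where $F_1=\int\Theta''(k-\lambda')F(\lambda,k)\,dk$ and
$F_2=\int\Theta''(\lambda-k)F(k,\lambda')\,dk$. Take
$\phi=\zeta\varrho_\ve(\cdot-z)=\psi$ and integrate over $z\in\R^d$. This produces the
function $\alpha$ of the statement. Now \eqref{dbl} follows from \eqref{hg} and the
bounds $|F_i-F|\le\omega_\A(\delta)$ and $\|\nabla\alpha\|_{L^1}\le C/\ve$.
\end{proof}

\begin{proposition}[Kato--Kruzhkov inequality up to the boundary]\label{P:kato}
There are traces $\tau,\tau'$ of $\mu,\mu'$ such that, for a.e.\ $t$,
\begin{multline*}
\E\int_\cO\la\mu_{t,x}\otimes\mu'_{t,x},(\lambda-\lambda')^+\ra\,dx\\
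\le\E\int_\cO(u_0-u_0')^+dx-\E\int_0^t\!\!\int\la\tau\otimes\tau',F\ra\cdot\nu\,d\sigma\,ds .
\end{multline*}
\end{proposition}

\begin{proof}
Pass to a subsequence in \eqref{hc} along which \eqref{tr} holds for both solutions.
In \eqref{dbl} take $(\ve,\delta)=(\ve_n,\delta_n)$ and $\zeta=\zeta_{\ve_l}$. We let
$l\to\infty$ and then $n\to\infty$. The error term disappears, and the terms at
times $t$ and $0$ converge by the continuity of translations in $L^1$. Next,
\[
(\nabla_x+\nabla_y)\alpha=\rho_\ve(x-y)\big(\zeta(y)\nabla\zeta(x)+\zeta(x)\nabla\zeta(y)\big).
\]
In the first summand we may replace $\zeta(y)$ by $1_\cO(y)$, with an error at most
$C_\ve\|1-\zeta\|_{L^1(\cO)}$. Since $F(\cdot,\lambda')\in C(\hR)$ for finite $\lambda'$,
\eqref{tr2} shows that its contribution tends, as $l\to\infty$, to
\[
-\frac12\,\E\int_0^t\!\!\int\la\tau'^{\,\ve},\Psi\ra\,d\sigma\,ds,\qquad
\Psi(\lambda')=\la\tau,F(\cdot,\lambda')\ra\cdot\nu\quad(\lambda'\in\R).
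\]
The function $\Psi$ extends continuously to $\hR$. On $\{\lambda'=-\infty\}$ the
extension is given by the same formula. On $\{\lambda'=+\infty\}$ it is
\[
\int_{\lambda=+\infty}(\A(\lambda)-\A(\lambda'))\cdot\nu\,d\tau(\lambda).
\]
By Lemma~\ref{L:inf} this vanishes for $\tau'$-a.e.\ such $\lambda'$, and so it agrees
with the formula there too. By \eqref{tr}, the limit as $n\to\infty$ is one half of
the asserted boundary term. The second summand gives the other half, with the roles
of $\pm\infty$ exchanged.
\end{proof}

\begin{definition}\label{D:diss}
A trace $\tau$ is \emph{dissipative} if, a.e.\ on $\Sigma$,
\[
\la\tau,\A\ra\cdot\nu=0\qquad\text{and}\qquad
\int_{\lambda>k}\A\cdot\nu\,d\tau\ge0\quad\text{for all }k\in\R .
\]
\end{definition}

\begin{theorem}[Comparison principle]\label{T:comp}
If all traces of $\mu$ and $\mu'$ are dissipative, then for a.e.\ $t$
\[
\E\int_\cO\la\mu_{t,x}\otimes\mu'_{t,x},(\lambda-\lambda')^+\ra\,dx\le\E\int_\cO(u_0-u_0')^+dx .
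\]
In particular, $\mu$ is a.e.\ a Dirac mass.
\end{theorem}

\begin{proof}
By monotone limits of sets, the inequality in Definition~\ref{D:diss} extends to
$\{\lambda>k\}$ and $\{\lambda\ge k\}$ for all $k\in[-\infty,\infty]$. Since
$\la\tau',\A\ra\cdot\nu=0$,
\[
\la\tau\otimes\tau',F\ra\cdot\nu
=\int\Big(\int_{\lambda>\lambda'}\A(\lambda)\cdot\nu\,d\tau\Big)d\tau'
+\int\Big(\int_{\lambda'\ge\lambda}\A(\lambda')\cdot\nu\,d\tau'\Big)d\tau\ge0 .
\]
Now apply Proposition~\ref{P:kato}. For the last assertion take $\mu'=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
By Theorem~\ref{T:trace}, every trace of a weak entropy solution is carried by
$\{\A\cdot\nu=0\}$. It is therefore dissipative, and Theorem~\ref{T:comp} gives
\eqref{comp}.
\end{proof}

\section{Existence: The parabolic problem and its estimates}\label{S:4}

Let $\A_n$ and $g_n$ be mollifications of $\A$ and $g$ in $\xi$ at scale $1/n$. They
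are Lipschitz in $\xi$, they converge uniformly to $\A$ and $g$, and
$|\A_n|\le C$, $|g_n|^2\le C(1+|\xi|)$. Let $u_{0,n}$ be the truncation of $u_0$ at the
levels $\pm n$. Denote by $\cV$ the closure in $H^1(\cO)$ of the restrictions of
functions in $C_c^\infty(\R^d)$. The problem with viscosity $1/n$ and zero total flux
is: $u_n(0)=u_{0,n}$ and, for all $\phi\in\cV$,
\begin{equation}\label{par}
d\int_\cO u_n\phi\,dx=\int_\cO\Big(\A_n(u_n)-\frac1n\nabla u_n\Big)\cdot\nabla\phi\,dx\,dt
+\sum_j\int_\cO g_{n,j}(x,u_n)\phi\,dx\,d\beta_j .
\end{equation}
In the triple $\cV\subset L^2(\cO)\subset\cV^*$ the coefficients are hemicontinuous,
weakly monotone, coercive and of linear growth. By \cite[Theorem 4.2.4]{LR}, there is
a unique adapted solution in
$L^2(\Omega;C([0,T];L^2(\cO)))\cap L^2(\Omega\times(0,T);\cV)$.

Let $\cD^n_{\eta,t}(\varphi)$ be the expression \eqref{D} formed with $\delta_{u_n}$,
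$\A_n$, $g_n$, $u_{0,n}$, and with $t$ in place of $T$. For convex $\eta\in\cE$ put
\[
\Gamma_\eta(x)=\int\eta''(k)\,(\A(k)\cdot\nu(x))^+dk,
\]
and define $\Gamma^n_\eta$ in the same way from $\A_n$.

\begin{lemma}[Entropy inequality]\label{L:ent}
For convex $\eta\in\cE$, $0\le\varphi\in C_c^\infty([0,T]\times\R^d)$ and $t\in[0,T]$,
a.s.,
\begin{multline}\label{ent}
\int_\cO\eta(u_n(t))\varphi(t)\,dx+\frac1n\int_0^t\!\!\int_\cO\eta''(u_n)|\nabla u_n|^2\varphi\,dx\,ds\\
\le\cD^n_{\eta,t}(\varphi)-\frac1n\int_0^t\!\!\int_\cO\eta'(u_n)\nabla u_n\cdot\nabla\varphi\,dx\,ds
+\int_0^t\!\!\int\varphi\,\Gamma^n_\eta\,d\sigma\,ds .
\end{multline}
\end{lemma}

\begin{proof}
For smooth $\phi$, the functional $v\mapsto\int_\cO\eta(v)\phi$ has continuous and
bounded first and second directional derivatives on $L^2(\cO)$. Its gradient
$\eta'(v)\phi$ maps $\cV$ continuously into $\cV$, with linear growth. So It\^o's formula
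\cite[Theorem 3.1]{Kr} applies to it. Time-dependent $\varphi$ are handled by the
product rule and density. With $b(\lambda)=\int_{-\infty}^\lambda\eta''\A_n\,dk$, the
convection term is
\[
\A_n(v)\cdot\nabla(\eta'(v)\varphi)=(\eta'\A_n-b)(v)\cdot\nabla\varphi+\dv(\varphi\,b(v)).
\]
For $v\in C_c^\infty(\R^d)$ the Gauss--Green formula gives
\[
\int_\cO\dv(\varphi\,b(v))\,dx=\int\varphi\,b(v)\cdot\nu\,d\sigma\le\int\varphi\,\Gamma^n_\eta\,d\sigma .
\]
The inequality between the outer terms extends to $v\in\cV$ by density.
\end{proof}

\begin{lemma}\label{L:est}
We have $\sup_{n,t}\E\|u_n(t)\|_{L^1}<\infty$, and $n^{-1}\nabla u_n\to0$ in
$L^1(\Omega\times(0,T)\times\cO)$.
\end{lemma}

\begin{proof}
In \eqref{ent} take $\varphi=1$ on $\overline\cO$, and $\eta\ge|\lambda|$ with
$\eta''\ge1$ on $[-R,R]$. This gives the $L^1$ bound and
$n^{-1}\E\iint1_{|u_n|\le R}|\nabla u_n|^2\le C_R$. Next,
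$\E\|u_{0,n}\|_2^2\le Cn$ and
$2\A_n\cdot\nabla u_n\le n^{-1}|\nabla u_n|^2+Cn$. So It\^o's formula for $\|u_n\|_2^2$
shows that $n^{-1}\nabla u_n$ is bounded in $L^2$. Treating the sets $\{|u_n|\le R\}$ and
$\{|u_n|>R\}$ separately, we obtain
$\|n^{-1}\nabla u_n\|_{L^1}\le C_Rn^{-1/2}+CR^{-1/2}$.
\end{proof}

There is no maximum principle, and a priori mass could concentrate on the boundary.
Condition \eqref{Z} is what prevents this.

\begin{proposition}\label{P:ui}
If \eqref{Z} holds, then $(u_n)$ is uniformly integrable on $\Omega\times(0,T)\times\cO$.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $u_n^+$. Any subsequence has a further subsequence
along which, for each integer $k$, the measures
$\big(\E\int_0^T(u_n-k)^+dt\big)dx$ converge weakly to a measure $c_k$ on
$\overline\cO$. These decrease to a measure $c$ as $k\to\infty$, and it suffices to show
that $c=0$.

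Let $\A^*$ be a cluster point of $\A$ at $+\infty$. Choose $k_i\ge2$ with
$k_{i+1}>k_i+2$ and $\A(k_i)\to\A^*$, and take $\eta_i$ as in \eqref{etai}. Put
\[
I_i=\liminf_n\E\int_0^T\!\!\int_\cO(1+|u_n|)1_{|u_n-k_i|\le1}\,dx\,dt .
\]
By Fatou's lemma and Lemma~\ref{L:est}, $\sum_iI_i<\infty$, so $I_i\to0$.

Let $0\le\varphi\in C_c^\infty(\R^d)$. Take expectations in \eqref{ent} with
$\eta=\eta_i$, integrate in $t$, and pass to the lower limit in $n$. We have
$\eta_i\ge(\lambda-k_i-1)^+$, the entropy flux is bounded by $C1_{\lambda\ge k_i-1}$, and
the It\^o correction is controlled by \eqref{hg}. Hence
\begin{multline*}
\int\varphi\,dc\le C_\varphi\Big(\E\int_\cO(u_0-k_i+1)^+dx+\frac1{k_i}+\frac{I_i}\delta\Big)\\
+T^2\int\varphi\,\big((\A(k_i)\cdot\nu)^++\omega_\A(\delta)\big)\,d\sigma .
\end{multline*}
Letting $i\to\infty$ and then $\delta\to0$, we get $c\le T^2(\A^*\cdot\nu)^+\sigma$. Thus
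$c$ has a density with respect to $\sigma$. Using a countable dense set of cluster
points, we see that this density is at most
$T^2(\liminf_{+\infty}\A\cdot\nu)^+$, which is $0$ by \eqref{Z}.
\end{proof}

\section{Existence: The limit of vanishing viscosity}\label{S:5}

Assume \eqref{Z}. By Proposition~\ref{P:ui} and the compactness theorem for Young
measures (see, e.g., \cite{DV}), every subsequence of $(u_n)$ has a further
subsequence that generates a Young measure $\mu$. That is,
$\Psi(x,u_n)\rightharpoonup\la\mu,\Psi\ra$ weakly in $L^1(\Omega\times(0,T)\times\cO)$ for
all continuous $\Psi$ with $|\Psi|\le C(1+|\lambda|)$.

\begin{proposition}\label{P:lim}
The Young measure $\mu$ is a generalized solution, and all its traces are dissipative.
\end{proposition}

\begin{proof}
Let $\eta\in\cE$ be convex and $0\le\varphi\in C_c^\infty([0,T)\times\R^d)$. The processes
$\int_\cO\eta'(u_n)g_n(x,u_n)\varphi\,dx$ are bounded in $L^2(\Omega\times(0,T);\ell^2)$, so
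they converge weakly in that space to $\int_\cO\la\mu,\eta'g\ra\varphi\,dx$. The It\^o
integral is a bounded linear map. Hence
$\cD^n_{\eta,T}(\varphi)\rightharpoonup\cD_\eta(\varphi)$ weakly in $L^1(\Omega)$. From
\eqref{ent} and Lemma~\ref{L:est} we obtain
\begin{equation}\label{AG}
\cD_\eta(\varphi)\ge-\int_0^T\!\!\int\varphi\,\Gamma_\eta\,d\sigma\,dt\qquad\text{a.s.}
\end{equation}
This extends to Lipschitz $\varphi$ by mollification. In particular $\mu$ is a
generalized solution.

Let $\tau$ be a trace of $\mu$. Use $\varphi(1-\zeta_\ve)$ in \eqref{AG} and \eqref{green}
and let $\ve\to0$. The term containing $m$ disappears, so
$\la\tau,q_\eta\ra\cdot\nu\ge-\Gamma_\eta$ a.e. The choices $\eta=\pm\lambda$ give
$\la\tau,\A\ra\cdot\nu=0$. Letting $\eta$ approach $(\lambda-k)^+$, we get
\[
\la\tau,F(\cdot,k)\ra\cdot\nu\ge-(\A(k)\cdot\nu)^+
\]
a.e., for all rational $k$ and then, by continuity, for all $k$. So the function
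$G(k)=\int_{\lambda>k}\A\cdot\nu\,d\tau$ is nonnegative at each zero of $\A\cdot\nu$.

Suppose that $\A(k)\cdot\nu>0$. If $\A\cdot\nu$ has a first zero $k'>k$, then
$G(k)\ge G(k')\ge0$. If it has none, the integrand in $G(k)$ is nonnegative. Suppose
now that $\A(k)\cdot\nu<0$. If there is a last zero $k'<k$, then again
$G(k)\ge G(k')\ge0$. If there is none, then
$G(k)=-\int_{\lambda\le k}\A\cdot\nu\,d\tau\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
By Proposition~\ref{P:lim} and Theorem~\ref{T:comp}, $\mu=\delta_u$ for a predictable
$u$. Inequality \eqref{AG} with $\eta=\pm\lambda$ gives \eqref{zf}, so $u$ is a weak
entropy solution. A uniformly integrable sequence that generates Dirac masses
converges in $L^1$. By uniqueness, the whole sequence $(u_n)$ converges to $u$.
\end{proof}

\section{Non-existence: Necessity of the criterion}\label{S:6}

\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
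By the symmetry $u\mapsto-u$, we may suppose that the first inequality in \eqref{Z}
fails. Then there are $k_0\in\R$, $c>0$ and a set $\Xi$ with $\sigma(\Xi)>0$ such that
$\A(k)\cdot\nu(x)\ge c$ for $k\ge k_0$ and $x\in\Xi$. Suppose that $u$ is a solution with
$u_0\equiv k_0+2$, and let $\tau$ be one of its traces.

First take a convex $\eta\in\cE$ that vanishes on $[k_0+2,\infty)$ and has
$\eta(k_0+1)>0$. For $s<T$, use \eqref{green} with a test function equal to
$(1-t/s)^+$ on $\overline\cO$. We find $s^{-1}\E\int_0^s\!\int_\cO\eta(u)\le Cs$, and so
\begin{equation}\label{small}
\E\int_0^s\big|\{x\in\cO:u(t,x)\le k_0+1\}\big|\,dt\le Cs^2 .
\end{equation}

Next take $\eta$ vanishing on $[k_0+1,\infty)$, with $\eta''$ a probability density
supported in $[k_0,k_0+1]$. By the Gauss--Green formula, \eqref{green} is unchanged when
a constant is added to $q_\eta$. So we may use
$q(\lambda)=\int\eta''(k)F(k,\lambda)\,dk$, which vanishes for $\lambda\ge k_0+1$. By
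Theorem~\ref{T:trace}, $\tau$ is carried by $\{\A\cdot\nu=0\}$. On $\Xi$ this set lies in
$\{\lambda<k_0\}$, and therefore $\la\tau,q\ra\cdot\nu\ge c$ on $\Xi$. Approximating $1_\Xi$
in $L^1(\sigma)$, choose $0\le\phi\in C_c^\infty(\R^d)$ with
\[
c_0:=c\int_\Xi\phi\,d\sigma-\|q\|_\infty\int_{\partial^*\cO\setminus\Xi}\phi\,d\sigma>0 .
\]
Take expectations in \eqref{green} with $\varphi=(1-t/s)^+\phi$. Since $\eta(u_0)=0$ and
$\eta(u)\partial_t\varphi\le0$, estimate \eqref{small} gives
\[
\frac{c_0s}2\le\E\int_0^s\!\!\int_\cO\big(|q(u)||\nabla\phi|+\eta''(u)|g(x,u)|^2\phi\big)\,dx\,dt
\le Cs^2 .
\]
This is false for small $s$.
\end{proof}

For unbounded fluxes, mass can collect in a corner even when \eqref{Z} holds.

\begin{example}\label{Ex}
Let $\cO=(0,1)^2$, $g=0$, $u_0\equiv1$ and
\[
\A(\xi)=\xi^+\big(\cos^2\log(1+\xi^+),\ \sin^2\log(1+\xi^+)\big).
\]
This flux is Lipschitz, so Definition~\ref{D:2} makes sense, and it satisfies \eqref{Z}.
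Let $u$ be a solution. Entropies that vanish on $[0,\infty)$ have zero flux, so $u\ge0$.
By \eqref{zf} the mass $M=\int_\cO u\,dx$ is constant, and $M>0$ by the initial
condition. Again by \eqref{zf}, $\frac d{dt}\int_\cO(x_1+x_2)u\,dx=M$. This moment
lies in $[0,2M]$, so no solution exists when $T>2$.
\end{example}

\section{Non-uniqueness: Domains that are not Lipschitz}\label{S:7}

We now prove Theorem~\ref{T:rough}. The boundary will be a flat floor that carries
thin toothed walls of infinitely many sizes. Equal amounts of positive and negative
mass leave a Cantor set on the floor, so the net flux is zero. The walls gather the two
kinds of mass into separate, wider and wider lanes, and the two never meet.

\medskip
\centerline{\em \#1. The flux and the domain.}
\medskip

Let $d=3$, with coordinates $(x,y,z)$. Put $f(\xi)=\min\{\xi,2-\xi\}$ and
\[
\A(\xi)=\big(f(|\xi|),\ |\xi|-f(|\xi|),\ \xi\big)\qquad\text{for }|\xi|\le2,
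\]
and extend $\A$ to a compactly supported piecewise affine function. With
$\iota(x,y,z)=(-x,-y,z)$ we have $\A(-\xi)=-\iota\A(\xi)$ for $|\xi|\le2$.

For $n\ge1$ let $a_n=2^{-n}/100$ and $\epsilon_n=a_n^2$. Choose $0<L_n\le1$ inductively
so small that, with $\ell_n=a_nL_n$,
\begin{equation}\label{scales}
\varpi(\epsilon_nL_n)\ge L_n,\qquad L_{n+1}\le a_n\ell_n/2 .
\end{equation}
Note that $\epsilon_nL_n=a_n\ell_n$. Define
\[
Z_n(y)=\ell_n+\dist(y,L_n\Z),\qquad
\gamma_n(x,y)=\min\Big\{Z_n(y),\ \Big(L_n-\frac{\dist(x,\ell_n\Z)}{\epsilon_n}\Big)^+\Big\},
\]
and $\gamma=\sup_n\gamma_n$. The function $\gamma_n$ vanishes where
$\dist(x,\ell_n\Z)\ge a_n\ell_n$. Its modulus of continuity is at most
$\min\{r/\epsilon_n,L_n\}\le\varpi(r)$, by \eqref{scales} and concavity. So $\gamma$ is
even and has modulus $\varpi$. The set
\[
K=\big\{(x,y)\in[-1,1]^2:\ \dist(x,\ell_n\Z)\ge3a_n\ell_n,\ \dist(y,L_n\Z)\ge3\ell_n
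\text{ for all }n\big\}
\]
satisfies $K=-K$. It has positive area, since each of its two factors omits from
$[-1,1]$ a set of length at most $24\sum a_n<1$.

In this section entropy pairs $(\eta,q)$ are normalized by $\eta(0)=0$, $q(0)=0$.

\begin{proposition}\label{P:U}
There is a measurable $U:\R^3\to[0,2]$, vanishing a.e.\ outside
$\{z>\gamma(x,y),\ |x|,|y|\le1+z\}$, such that
\begin{enumerate}
\item[(a)] $\dv\A(U)=\frac14\,1_K(x,y)\,\delta_{z=0}$ in $\R^3$;
\item[(b)] $\dv q(U)\le0$ in $\{z>\gamma\}$ for every convex $\eta\in\cE$;
\item[(c)] $U\cdot(U\circ\iota)=0$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:rough}]
Write $x'=(x,y)$ and put
\[
\cO=\big\{|x'|_\infty<T+3,\quad\min\{\gamma,(T+2-|x'|_\infty)^+\}<z<T+3\big\}.
\]
This domain has the stated regularity. Its boundary is locally Lipschitz in $\{z>0\}$,
and at points with $z=0$ the upper density of $\cO$ is at most $1/2$. This gives the
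last sentence of the theorem.

Let $W=U-U\circ\iota$. By (c), $\A(W)=\A(U)+\A(-U\circ\iota)$, and the same holds for $q$.
By (a), the symmetry of $\A$ and $K=-K$, we have $\dv\A(W)=0$ in $\R^3$. By (b), applied
to $\eta(\xi)$ and to $\eta(-\xi)$, we have $\dv q(W)\le0$ in $\{z>\gamma\}$. The third
component of $q$ is $\eta$. Hence, for smooth $\chi$,
\[
\partial_t\big(\chi(t-z)\eta(W)\big)+\dv\big(\chi(t-z)q(W)\big)=\chi(t-z)\dv q(W).
\]
Let $\chi\ge0$ approach $1_{(s,\infty)}$, where $0\le s<T$. The function
$u_s=W1_{z<t-s}$ vanishes for $t\le0$, and a.e.\ outside $\cO$ for $t<T$. It satisfies
the entropy inequalities in $\cO$ and the conservation law in all of $\R^3$. So it is a
weak entropy solution with datum $0$. By (a), $\iint U\,dx\,dy=|K|/4$ for a.e.\ $z>0$,
and the $u_s$ are therefore distinct.

For $d>3$, adjoin variables $x''\in\R^{d-3}$ to $x'$, give $\A$ zero components in the new
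directions, and multiply $u_s$ by $1_{|x''|_\infty<1}$.
\end{proof}

\medskip
\centerline{\em \#2. Construction of the stationary flow.}
\medskip

\begin{proof}[Proof of Proposition~\ref{P:U}]
For $0\le\xi\le2$ the vector $\A(\xi)$ is parallel to the planes $x+y-z=p$. In each such
plane, with coordinates $(x,z)$, the divergence of $\A(U)$ is
$\partial_zU+\partial_xf(U)$, and similarly for the entropies. We fix $p$ and regard $z$ as
time. The construction will be measurable in $p$.

A \emph{particle} is a point $x_0$ such that $(x_0,y_0)\in K$, where $y_0=p-x_0$. Particles
carry the mass $\frac14dx_0$. We shall prescribe their paths, and $U(\cdot,z)$ will be the
density of their positions at height $z$.

\emph{Step 1: The paths.} An \emph{$n$-cell} is an interval $C=(X-\ell_n,X)$, with
$X\in\ell_n\Z$, that contains particles. By the definition of $K$ and \eqref{scales}, each
$(n+1)$-cell lies in an $n$-cell. Fix a particle and its $n$-cell $C$, and drop the index
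$n$ from $a,\epsilon,\ell,L,Z$. Let $m$ be the mass of the particles of $C$ to the right of
$x_0$. We discard the null set of particles for which $m=0$ for some $n$. Put
\[
y_*=p-X+a\ell,\qquad\Delta=y_0-y_*=X-a\ell-x_0 .
\]
Then $2a\ell\le\Delta\le(1-4a)\ell$ and $m\le\Delta/4$.

The map $y\mapsto y-(1-\epsilon)Z(y)$ is an increasing, $2$-Lipschitz bijection of $\R$. Let
$y_C$ be the preimage of $y_*$. For the estimates we translate $y$ by a multiple of $L$ so
that $3\ell\le y_0\le L-3\ell$. Then $2\ell<y_*<L-3\ell$. The map is negative at $L/2$ and is at
least $L-3\ell$ at $L-\ell$. Hence
\begin{equation}\label{lane}
L/2<y_C<y_C+m<L .
\end{equation}

The path of the particle consists of the following pieces, on each of which $x=p+z-y$:
\begin{align}
&\text{the $n$-th queue:}&&y=y_*+(1-\epsilon)z+\tfrac{1+\epsilon}2m,
&&z_n^-<z<z_n^+,\label{queue}\\
&\text{the $n$-th flight:}&&y=y_C+m,&&z_n^+<z<z_{n-1}^- .\label{flight}
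\end{align}
Here $z_0^-=\infty$, and the other heights are determined by continuity. Thus
$z_n^+=Z(y_C)+m/2$. If $y'$ denotes the value of $y$ on the $(n+1)$-th flight, then
\begin{equation}\label{entry}
(1-\epsilon)z_n^-=y'-y_*-\tfrac{1+\epsilon}2m .
\end{equation}
By \eqref{lane} for $n+1$, we have $|y'-y_0|\le L_{n+1}\le a\ell/2\le\Delta/4$. So the
right-hand side of \eqref{entry} lies between $\Delta/2$ and $(1-3a)\ell$. It follows that
\begin{equation}\label{heights}
L_{n+1}<\max\{a\ell,2m\}\le z_n^-<\ell<z_n^+<L .
\end{equation}
The pieces therefore occur in the stated order. In the $n$-th queue,
\begin{equation}\label{xq}
x=X-\epsilon(L-z)-\tfrac{1+\epsilon}2m\in(X-\ell/2,X).
\end{equation}
Along the path both $x$ and $y$ are nondecreasing and $1$-Lipschitz in $z$. By \eqref{xq},
the path starts from $(x_0,y_0,0)$, and $x$ remains in $C$ until the $n$-th queue ends.

\emph{Step 2: Paths do not overlap.} When $X$ increases by $\ell$, the number $y_*$ decreases
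by $\ell$, so $y_C$ decreases by at least $\ell/2$. Since $m\le\ell/4$, the value $y_C+m$ is a
strictly increasing function of the total mass to the right of $x_0$. Thus the $n$-th flights
are disjoint.

For $n+1$ this says that, within $C$, $y'$ is an increasing function of $m$, with slope one
and finitely many jumps. During the $(n+1)$-th flight, the $n$-th queue and the $n$-th
flight,
\[
y=\min\Big\{\max\big\{y',\ y_*+(1-\epsilon)z+\tfrac{1+\epsilon}2m\big\},\ y_C+m\Big\},
\]
which is strictly increasing in $m$. So these pieces do not overlap for particles of the
same $n$-cell. An $n$-th flight from $C$ misses the $n$-th queue of a cell $\tilde C$ to its
right, because in that queue $y\le y_{\tilde C}+\ell/4<y_C$. It never visits cells to its
left.

By \eqref{heights}, $n$-th queues lie in $a_n\ell_n\le z<L_n$, and $n$-th flights lie in
$\ell_n<z<\ell_{n-1}$, with $\ell_0=\infty$. Consequently,
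\begin{equation}\label{only}
\parbox{.82\textwidth}{two pieces can share a height only if they are both $n$-th queues,
both $n$-th flights, or an $n$-th queue and an $n$-th or $(n+1)$-th flight.}
\end{equation}
All these cases have been covered.

Hence $U$ equals $1$ on the flights, where $dx/dz=1$. It equals
$c_n=2/(1+\epsilon_n)\in(1,2)$ on the $n$-th queues, where $dx/dz=\epsilon_n$, and $0$
elsewhere. In every case $U\,dx/dz=f(U)$. The continuity equation for the transported mass,
integrated over $p$, is (a).

\emph{Step 3: Paths stay above the graph.} We check that $z>\gamma_n$ along the whole path,
for each $n$. Until the $n$-th queue ends, $x$ is at least $x_0\ge X-\ell+3a\ell$, and it is at
most the expression in \eqref{xq}. So $\dist(x,\ell\Z)>\epsilon(L-z)$, which gives
$z>\gamma_n$. On the $n$-th flight,
\begin{equation}\label{above}
z>Z(y_C)>Z(y_C+m)=Z(y),
\end{equation}
because $Z$ decreases on $[L/2,L]$. After that flight, $z\ge z_{n-1}^->L_n\ge\gamma_n$.

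\emph{Step 4: The entropy condition.} In $\{z>0\}$ the function $U$ is constant on the pieces
of a locally finite polygonal partition of the plane. Jumps between $0$ and $1$, or between
$1$ and $c_n$, produce no entropy, since $f$ is affine on $[0,1]$ and on $[1,2]$.

In the coordinates $(m,z)$, the queue of a cell is the region $z_n^-(m)<z<z_n^+(m)$. By
\eqref{entry}, $z_n^-$ is increasing in $m$. Apart from the segments where particles enter or
leave, the sides of this region are the side $m=0$ and sides on which the queue lies towards
smaller $m$, that is, to the right. On the latter, $U$ jumps upwards as $x$ increases, which is
admissible because $f$ is concave. On the side $m=0$ we have $X-x=\epsilon(L-z)$ and
$y-(1-\epsilon)z=y_*$, with $y\le y_C$. By the definition of $y_C$ this gives $z\le Z(y)$. So
$z=\gamma_n$ on this side, which thus lies outside $\{z>\gamma\}$. This proves (b).

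\emph{Step 5: Paths avoid their mirror images.} We now let $p$ vary, and go through the cases
in \eqref{only}. By symmetry, in the last two we may assume that the queue is not reflected.

By \eqref{lane}, $n$-th flights have $y\in(L/2,L)$ modulo $L$, while their images under $\iota$
have $y\in(0,L/2)$ modulo $L$.

By \eqref{xq}, $n$-th queues lie over the right halves of the intervals $(X-\ell,X)$, while
their images lie over the left halves.

By \eqref{above}, the image of an $n$-th flight has $z>Z(y)$ and $y\in(0,L/2)$ modulo $L$. In an
$n$-th queue we have $0<y_*<y<L$. If $y<L/2$ there, then \eqref{queue} gives
$z\le y+\epsilon L<y+\ell=Z(y)$. So the two are disjoint.

Finally, an $(n+1)$-th flight over $(X-\ell,X)$ satisfies
$x-z\ge x_0-L_{n+1}\ge X-\ell+2a\ell$. Hence the image of such a flight, when it lies over
$(X-\ell,X)$, satisfies $x+z\le X-2a\ell$. In an $n$-th queue over the same interval, \eqref{xq}
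and \eqref{heights} give
\[
x+z=X-a\ell+(1+\epsilon)(z-m/2)\ge X-a\ell .
\]
This proves (c).
\end{proof}

\end{document}
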